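\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Zeroes of remainders and sections]{Sharp forms of the theorems of Ganelius and Carlson for remainders and sections of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an entire function of finite lower order $\lambda$ for which $\log M(r)$ is not $O(\log^2r)$, we show that the zeroes of the remainders of its Taylor series accumulate in every direction of an arc of length $\min\{2\pi,\pi/\lambda\}$. This length is best possible. It follows that the analogue for remainders of Ganelius' theorem on a zero-free angle $\alpha$ is true precisely when $\lambda<\pi/(2\pi-\alpha)$. In addition, we determine the optimal order, $1/\rho$, of the angular discrepancy of the zeroes of sections of a function of order $\rho$. For functions of regular growth we give an asymptotically sharp lower bound for the proportion of these zeroes in a narrow sector.
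\end{abstract}

\maketitle

\section{Introduction}

Ganelius' theorem \cite{Ga} says that if the sections (partial sums) of the Taylor series of an entire function have no zeroes in some fixed angle, then its maximum modulus satisfies
\begin{equation}\label{eq:slow}
\log M(r)=O(\log^2r).
\end{equation}
It completed a line of work by P\'olya \cite{Po}, Weisner \cite{We} and Edrei \cite{Ed1}. For functions of positive order, Carlson \cite{Ca} and Rosenbloom \cite{Ro} showed that along a subsequence of the sections every angle contains a positive proportion of the zeroes.

The corresponding problem for remainders was taken up by Ostrovskii \cite{Os1,Os2}. Here some restriction is needed, since the remainders of $e^z$ have no zeroes in the open left half-plane. Ostrovskii proved \eqref{eq:slow} when all remainders have their zeroes on a ray. Zheltukhina \cite{Zh} proved it for functions of order less than $1$ whose remainders are zero-free in the angle $|\arg z|\le 4\pi/5$, and this is the best result for angles that we know of. It leaves open for which angles and which orders Ganelius' theorem holds for remainders. In this note we answer that question completely.

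Let $f=\sum_{j\ge0}a_jz^j$ be a transcendental entire function, with sections and remainders
$$
s_n(z)=\sum_{j\le n}a_jz^j,\qquad t_n(z)=\sum_{j\ge n}a_jz^j .
$$
The \emph{order} and the \emph{lower order} of $f$ are the upper and lower limits of $\log\log M(r)/\log r$. For an arc $I$ of the unit circle, of length $|I|$, put $S(I)=\{z\ne0: z/|z|\in I\}$. Zeroes are counted with multiplicity, and $\pi/0=\infty$. Our main result is the following.

\begin{theorem}\label{th:tails}
Let $f$ have finite lower order $\lambda$, and suppose that \eqref{eq:slow} fails. Then there are a closed arc $I$ of length $\min\{2\pi,\pi/\lambda\}$ and sequences $n_k\to\infty$, $r_k\to\infty$ with the following properties. For every open arc $J$ that meets $I$ there is a $K$ such that

\noindent(i) the number of zeroes of $t_{n_k}$ in $S(J)\cap\{r_k/2<|z|<Kr_k\}$ tends to infinity;

\noindent(ii) if $f$ has positive order, this number is at least $cn_k$ for large $k$, where $c=c(J)>0$.
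\end{theorem}

The length of $I$ cannot be increased. For each $\lambda>1/2$, the Mittag-Leffler function of order $\lambda$ has the property that, for large $n$, all non-trivial zeroes of $t_n$ lie in $|\arg z|<\pi/(2\lambda)$ (Proposition \ref{prop:ML}).

\begin{corollary}\label{cor:angle}
Let $0<\alpha<2\pi$. Suppose that all but finitely many remainders of $f$ are zero-free in an open sector of opening $\alpha$. If the lower order of $f$ is less than $\pi/(2\pi-\alpha)$, then \eqref{eq:slow} holds. This is false for every finite value $\lambda\ge\pi/(2\pi-\alpha)$ of the lower order.
\end{corollary}

Indeed, an arc longer than $2\pi-\alpha$ meets every open arc of length $\alpha$. Thus for order less than $1$ a half-plane can replace the angle $8\pi/5$ of \cite{Zh}, and for the angle $8\pi/5$ the true threshold is $5/2$. More generally, let $E$ be a proper closed subset of the circle whose longest arc has length $\ell$. If the non-trivial zeroes of the remainders have their directions in $E$, then either \eqref{eq:slow} holds or $\lambda\ge\pi/\ell$, and for $\ell>0$ this bound is attained. The estimate \eqref{eq:slow} cannot be improved either: all remainders of $\sum 2^{-j^2}z^j$ have only non-positive zeroes \cite{Hu}.

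The same method gives quantitative forms of the theorems of Carlson and Rosenbloom. Let $N_n(I)$ be the number of zeroes of $s_n$ in $S(I)$, and define the \emph{discrepancy}
$$
D_n=\sup_I\left|\frac{N_n(I)}{n}-\frac{|I|}{2\pi}\right|.
$$
For infinite order $\liminf D_n=0$ \cite{Ca,Ro}. For finite order $\rho$, the Erd\H os--Tur\'an inequality \cite{ET} gives $\liminf D_n=O(\rho^{-1/2})$, and we know of no better bound in the literature. The correct exponent is $-1$.

\begin{theorem}\label{th:discrepancy}
If the order of $f$ is at least $\rho>0$, then $\liminf_{n\to\infty}D_n\le 6/\rho$.
\end{theorem}

For $f=\exp(z^m)$ one has $\liminf D_n\ge1/(e\pi m)$, so only the constant can be improved. The theorem gives no lower bound for sectors much narrower than $1/\rho$. We treat these under a regularity assumption on $M(r)$, with no assumption on the zeroes of $f$.

\begin{theorem}\label{th:narrow}
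Suppose that $\log M(\kappa r)/\log M(r)\to\kappa^\rho$ as $r\to\infty$, for all $\kappa>0$, where $0<\rho<\infty$. Then for every open arc $I$ of length $\alpha$,
$$
\limsup_{n\to\infty}\frac{N_n(I)}{n}\ge\frac{\rho\alpha-1+e^{-\rho\alpha}}{2\pi\rho}.
$$
\end{theorem}

As $\alpha\to0$ the right-hand side is asymptotic to $\rho\alpha^2/(4\pi)$, and $\exp(z^m)$ shows that this constant is best possible (Example \ref{ex:szego}).

In all three proofs we rescale at suitable radii and pass to a subharmonic limit. This way of using P\'olya peaks goes back to Edrei \cite{Ed2} and to Anderson and Baernstein \cite{AB}; see also Azarin \cite{Az}. For Theorem \ref{th:tails} the peaks are taken for the \emph{increments} of the central index, which is what allows us to reach \eqref{eq:slow}. The other two theorems rest on a weighted estimate (Lemma \ref{lemma:local}) and a differential inequality (Lemma \ref{lemma:diffineq}) for the limit function.

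\section{The central index and limits of subharmonic functions}

\subsection{Definitions}
The \emph{maximal term} is $\mu(r)=\max_j|a_j|r^j$, and the \emph{central index} $\nu(r)$ is the largest $j$ at which the maximum is attained. It is a non-decreasing, right-continuous and unbounded function, and (see \cite{Ha})
\begin{equation}\label{eq:nu}
\log\mu(r_2)-\log\mu(r_1)=\int_{r_1}^{r_2}\frac{\nu(r)}{r}\,dr,
\qquad
\mu(r)\le M(r)\le\frac{\kappa}{\kappa-1}\,\mu(\kappa r)\quad(\kappa>1).
\end{equation}
In particular $\nu(r)\le\log M(er)$ for large $r$. Also, $\nu(r)=O(r^\gamma)$ with $\gamma>0$ implies that the order is at most $\gamma$, and $\nu(r)=O(\log r)$ implies \eqref{eq:slow}.

If $n=\nu(r)$, we normalize the remainder by
\begin{equation}\label{eq:g}
g_r(z):=\frac{t_n(rz)}{a_n(rz)^n}=\sum_{i\ge0}b_iz^i .
\end{equation}
Then $b_0=1$ and $|b_i|\le1$. Hence $|g_r(z)|\le(1-|z|)^{-1}$ in the unit disk, and $g_r$ has no zeroes in $|z|\le1/2$.

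\subsection{Compactness}
We use the following standard result \cite[Theorem 4.1.9]{Ho}. Let $u_k$ be subharmonic in a domain and locally uniformly bounded above. Then either $u_k\to-\infty$ uniformly on compact sets, or a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. Along such a subsequence $\Delta u_k\to\Delta u$ weakly, and
\begin{equation}\label{eq:hartogs}
\limsup_{k\to\infty}\max_K(u_k-h)\le\max_K(u-h)
\end{equation}
for every compact set $K$ and continuous function $h$.

\begin{lemma}\label{lemma:touch}
Let $u_k$ be subharmonic and $h$ harmonic in a domain. Assume that $u_k\le h+o(1)$ locally uniformly, and that $\max_K(u_k-h)\to0$ for some non-empty compact set $K$. Then $u_k\to h$ in $L^1_{loc}$.
\end{lemma}
\begin{proof}
Every subsequence has a further subsequence with a subharmonic limit $u\le h$. By \eqref{eq:hartogs}, $u=h$ at a point of $K$, and so $u\equiv h$ by the maximum principle.
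\end{proof}

\subsection{The Laplacian on a cylinder}\label{sec:cyl}
For sections it is convenient to write $z=Re^{\zeta/\rho}$, where $\zeta=s+iy$ lies on the cylinder $\cC=\bC/2\pi\rho i\mathbb Z$. We identify functions on $\cC$ with periodic functions on $\bC$. If $P$ is subharmonic on $\cC$, its mean $\bar P(s)$ with respect to $y$ is convex, and $\Delta P$ has total mass $2\pi\rho(\bar P'(+\infty)-\bar P'(-\infty))$.

\begin{lemma}\label{lemma:green}
Let $P,P_0$ be subharmonic on $\cC$, and equal and harmonic for $s>s_0$. Assume that $w=P-P_0$ satisfies $\int|w(s,y)|\,dy=O(e^s)$ as $s\to-\infty$. Let $\psi\ge0$ be $C^2$ for $s<s_0+1$, with $\psi$ and its first two derivatives $O(e^{-3s/4})$ as $s\to-\infty$, and with $\int\psi\,\Delta P_0<\infty$. Then
$$
\int_\cC\psi\,\Delta P-\int_\cC\psi\,\Delta P_0=\int_\cC w\,\Delta\psi .
$$
\end{lemma}
\begin{proof}
Cutting $\psi$ off inside $s_0<s<s_0+1$ changes nothing. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The identity holds for the test function $\chi(s+A)\psi$. The terms that contain derivatives of $\chi$ are $O(e^{-A/4})$. Now let $A\to\infty$, using monotone convergence on the left and dominated convergence on the right.
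\end{proof}

\section{When $f$ is a Mittag-Leffler function}

We first describe the examples that show our results to be sharp. Let $\lambda>1/2$ and $a=1/\lambda$. The Mittag-Leffler function
$$
E(z)=\sum_{j\ge0}\frac{z^j}{\Gamma(1+aj)}
$$
has order and lower order $\lambda$. The zeroes of such functions, and of their sections, have been studied in great detail \cite{ESV,PS}. We need the following uniform statement, for which we give a direct proof.

\begin{proposition}\label{prop:ML}
For all large $n$, the remainder $t_n$ of $E$ has no zeroes $z\neq0$ with $\pi/(2\lambda)\le|\arg z|\le\pi$.
\end{proposition}
\begin{proof}
Put $b=1+an$. Then $t_n(z)=z^nF_b(z)$, where $F_b(z)=\sum_j z^j/\Gamma(b+aj)$. Let $\Sigma$ be the closed sector $\{a\pi/2\le|\arg z|\le\pi\}\cup\{0\}$. Laplace's formula
$$
\frac1{\Gamma(c)}=\frac1{2\pi i}\int_{\operatorname{Re}w=b}e^ww^{-c}\,dw,\qquad c>1,
$$
gives, for $|z|<b^a$,
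$$
F_b(z)=\frac1{2\pi i}\int_{\operatorname{Re}w=b}\frac{e^ww^{-b}}{1-zw^{-a}}\,dw .
$$
The integral is analytic off the curve $\{w^a:\operatorname{Re}w=b\}$, which does not meet $\Sigma$. Hence the formula also holds in $\Sigma$. Substitute $w=b(1+i\eta)$, $z=b^a\xi$ and $\omega=(1+i\eta)^a$, and subtract Laplace's formula with $c=b$. This gives
\begin{equation}\label{eq:MLerror}
(1-\xi)F_b(b^a\xi)-\frac1{\Gamma(b)}
=\frac{e^bb^{1-b}}{2\pi}\int_\bR \frac{e^{ib\eta}}{(1+i\eta)^{b}}\,\frac{\xi(1-\omega)}{\omega-\xi}\,d\eta .
\end{equation}
For $0\ne\xi\in\Sigma$, the angle between $\xi$ and $\omega$ is at least $a\arctan(1/|\eta|)$. Therefore $|\xi|\le C(1+|\eta|)|\omega-\xi|$, where $C$ depends only on $a$. Since $a<2$, we also have $|1-\omega|\le2|\eta|(1+|\eta|)$. The integral in \eqref{eq:MLerror} is thus bounded by
$$
4C\int_\bR|\eta|(1+\eta^2)^{1-b/2}\,d\eta=O(1/b).
$$
By Stirling's formula, $\Gamma(b)(1-\xi)F_b(b^a\xi)=1+O(b^{-1/2})$ uniformly in $\Sigma$. This proves the proposition.
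\end{proof}

\begin{example}\label{ex:szego}{\rm
By Szeg\H o's theorem \cite{Sz}, the proportion of the zeroes of the sections of $e^z$ that lie in $|\arg z|<\phi$ tends to $(\phi-r(\phi)\sin\phi)/\pi$. Here $r(\phi)e^{i\phi}$ is the point with argument $\phi$ on the curve $|ze^{1-z}|=1$, $|z|\le1$. Hence, for $f=\exp(z^m)$ and the arc $I$ of length $\alpha=2\phi/m$ centred at $1$,
$$
\lim_{n\to\infty}\frac{N_n(I)}n=\frac{\phi-r(\phi)\sin\phi}{\pi m}.
$$
Since $r(\pi/2)=1/e$, the choice $\phi=\pi/2$ gives $\liminf D_n\ge1/(e\pi m)$. Since $r(\phi)=1-\phi+O(\phi^2)$, the limit is asymptotic to $m\alpha^2/(4\pi)$ as $\alpha\to0$.}
\end{example}

\section{Proof of the main theorem}

The proof has three steps. In \ref{sec:radii} we find radii at which the central index increases by a large amount, and after which it does not increase too quickly. In \ref{sec:limit} we show that the normalized remainders at these radii have a non-trivial subharmonic limit that vanishes in the unit disk. Such a function vanishes in every sector in which it is harmonic, and in \ref{sec:support} the Phragm\'en--Lindel\"of principle produces the arc.

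Throughout this section $\kappa=\max\{\lambda,1/2\}$, so that $\pi/\kappa=\min\{2\pi,\pi/\lambda\}$.

\subsection{Choice of radii}\label{sec:radii}
For integers $j\ge0$ put
$$
\nu_j=\nu(e^j),\qquad m_j=\nu_{j+1}-\nu_j .
$$
Since \eqref{eq:slow} fails, the sequence $m_j$ is unbounded. Fix $\gamma\ge0$ such that $m_je^{-\gamma j}$ is unbounded. If $f$ has positive order we can, and do, take $\gamma>0$.

\begin{lemma}\label{lemma:peaks}
For every $\sigma>\kappa$ and $Y\ge1$ there is an integer $j\ge Y$ such that $m_j\ge Y$ and
\begin{equation}\label{eq:peak}
m_{j+i}\le m_je^{\sigma i},\qquad 0\le i\le Y .
\end{equation}
If $\gamma>0$, then in addition $\nu_j\le Cm_j$, where $C$ depends only on $f$ and $\gamma$.
\end{lemma}
\begin{proof}
Choose $j_0\ge Y$ such that $m_{j_0}\ge Y$ and $m_ie^{-\gamma i}\le m_{j_0}e^{-\gamma j_0}$ for $0\le i\le j_0$. Fix $\tau$ with $\kappa<\tau<\sigma$. Since $\nu(r)\le\log M(er)$ for large $r$, there are arbitrarily large integers $X$ with $\nu_X\le e^{\tau X}$. For such an $X>j_0$, let $j$ maximize $m_ie^{-\sigma i}$ over $j_0\le i<X$. Then $m_j\ge m_{j_0}\ge Y$, and
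$$
e^{\sigma(j-j_0)}\le m_j\le\nu_X\le e^{\tau X}.
$$
Hence $j\le j_0+\tau X/\sigma$. If $X$ is large, then $X-j>Y$, and \eqref{eq:peak} follows from the maximality of $j$. Finally, if $\gamma>0$,
$$
\nu_j=\nu_0+\sum_{i<j_0}m_i+\sum_{j_0\le i<j}m_i\le\nu_0+\frac{m_{j_0}}{e^\gamma-1}+\frac{m_j}{e^{1/2}-1}\le Cm_j .
$$
\end{proof}

Apply the lemma with $\sigma=\sigma_k:=\kappa+1/k$ and $Y=k$, and call the resulting integer $j_k$. Set
$$
r_k=e^{j_k},\qquad n_k=\nu(r_k),\qquad V_k=m_{j_k},\qquad u_k=\frac1{V_k}\log|g_{r_k}| ,
$$
with $g_r$ as in \eqref{eq:g}. All of $r_k$, $n_k$ and $V_k$ tend to infinity.

\subsection{The limit function}\label{sec:limit}

\begin{proposition}\label{prop:limit}
A subsequence of the $u_k$ converges in $L^1_{loc}(\bC)$ to a subharmonic function $u$ such that
\begin{enumerate}
\item $u=0$ in the unit disk;
\item $u(z)\le6(2|z|)^\kappa$ for $|z|\ge1/2$;
\item $u(z_0)>0$ for some $z_0$.
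\end{enumerate}
\end{proposition}
\begin{proof}
Let $b_i$ be the Taylor coefficients of $g_{r_k}$. For $x\ge0$ the central index at the radius $r_ke^x$ is at least $n_k$. Hence, by \eqref{eq:nu},
$$
\Lambda_k(x):=\log\max_i|b_i|e^{ix}=\log\frac{\mu(r_ke^x)}{\mu(r_k)e^{n_kx}}=\int_0^x\bigl(\nu(r_ke^v)-n_k\bigr)\,dv ,
$$
where $i$ runs over the non-negative integers. For $0\le v\le k$, \eqref{eq:peak} shows that the integrand is at most
$$
V_k\sum_{0\le i\le v}e^{\sigma_ki}\le3V_ke^{\sigma_kv}.
$$
So $\Lambda_k(x)\le6V_ke^{\sigma_kx}$ for $0\le x\le k$. For $|z|\ge1/2$ we have $|g_{r_k}(z)|\le2\exp\Lambda_k(\log2|z|)$, and therefore $u_k(z)\le6(2|z|)^\kappa+o(1)$ locally uniformly in this region.

In the unit disk $u_k\le o(1)$ locally uniformly, and $u_k(0)=0$. The compactness theorem and Lemma \ref{lemma:touch} now give a limit $u$ with (1) and (2).

For $v\ge1$ the integrand above is at least $V_k$, so $\Lambda_k(2)\ge V_k$. By Cauchy's inequality $\max_{|z|=e^2}u_k\ge1$, and (3) follows from \eqref{eq:hartogs}.
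\end{proof}

\subsection{The support of the Laplacian}\label{sec:support}
We pass to the subsequence of Proposition \ref{prop:limit}. Let $A$ be the closure of $\{z/|z|:z\in\operatorname{supp}\Delta u\}$.

\begin{lemma}\label{lemma:arc}
The set $A$ contains a closed arc of length $\pi/\kappa$.
\end{lemma}
\begin{proof}
We may assume that $A$ is not the whole circle. If $J$ is a component of the complement of $A$, then $u$ is harmonic in $S(J)$ and vanishes near the vertex. Hence $u=0$ in $S(J)$. In particular $z_0/|z_0|\in A$.

Let $I_0$ be the component of $A$ that contains $z_0/|z_0|$, and suppose that $|I_0|<\pi/\kappa$. Points outside $A$ accumulate at both ends of $I_0$. So there is an open arc $J_0\supset I_0$ with $|J_0|<\pi/\kappa$ whose endpoints are not in $A$. Then $u=0$ on the boundary of $S(J_0)$. By (2) and the Phragm\'en--Lindel\"of principle, $u\le0$ in $S(J_0)$. This contradicts (3).
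\end{proof}

Let $I$ be the arc given by the lemma, and let $J$ be an open arc that meets $I$. Then $S(J)$ meets $\operatorname{supp}\Delta u$. So for some $K$ the open set $\Omega=S(J)\cap\{1/2<|z|<K\}$ has $\Delta u(\Omega)>0$. The number of zeroes of $t_{n_k}$ in $r_k\Omega$ equals $V_k\Delta u_k(\Omega)/2\pi$, and weak convergence gives
$$
\liminf_{k\to\infty}\Delta u_k(\Omega)\ge\Delta u(\Omega)>0 .
$$
Part (i) of Theorem \ref{th:tails} follows since $V_k\to\infty$. Part (ii) follows since $n_k\le CV_k$ when $\gamma>0$. \qed

\section{The discrepancy of the sections}

We will show that if the order of $f$ is strictly greater than $\rho$, then
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}D_n\le\frac{16+5\pi}{2\pi\rho}.
\end{equation}
The constant $(16+5\pi)/2\pi$ is less than $6$, so Theorem \ref{th:discrepancy} follows by applying this to numbers that increase to $\rho$.

\subsection{The limit function}
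The function $\nu(r)r^{-\rho}$ is unbounded and upper semicontinuous. Hence there are $R_k\to\infty$ such that, with $n_k=\nu(R_k)$,
$$
\nu(r)\le n_k(r/R_k)^\rho,\qquad 1\le r\le R_k .
$$
By \eqref{eq:nu}, $\log\mu(r)\le\log\mu(1)+(n_k/\rho)(r/R_k)^\rho$ for $0<r\le R_k$. Passing to a subsequence, we may assume that $\rho\log\mu(R_k)/n_k\to c\in[0,1]$. On the cylinder $\cC$ define
$$
P_k(\zeta)=\frac\rho{n_k}\log\bigl|s_{n_k}(R_ke^{\zeta/\rho})\bigr| .
$$
Estimating the section by $n_k+1$ times its largest term, we get $P_k\le e^s+o(1)$ for $s\le0$, and $P_k\le s+c+o(1)$ for $s\ge0$. Cauchy's inequality for the coefficient $a_{n_k}$ gives $\max_yP_k\ge s+c+o(1)$. Jensen's formula gives $\bar P_k(s)\ge o(1)$ locally uniformly in $s$. By compactness and Lemma \ref{lemma:touch}, a subsequence converges in $L^1_{loc}$ to a subharmonic function $P$ with
\begin{equation}\label{eq:P}
P\le e^s\ \ (s<0),\qquad P=s+c\ \ (s>0),\qquad \bar P\ge0 .
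\end{equation}
In particular $\Delta P$ has total mass $2\pi\rho$.

We compare $P$ with $P_0=\max\{s+c,0\}$, whose Laplacian is length measure on the circle $s=-c$. Put $w=P-P_0$. By \eqref{eq:P}, $\int|w|\,dy\le4\pi\rho e^s$ for $s\le-1$, so Lemma \ref{lemma:green} applies. For $s<0$ write
$$
w=b-q,\qquad\text{where}\quad b(s)=e^s-P_0(s),\quad q=e^s-P\ge0 .
$$

\subsection{A local estimate}
The inequality $\bar P\ge0$ controls the integral of $q$ over a whole period, whose length grows with $\rho$. The point of the next lemma is that its bound does not depend on $\rho$.

\begin{lemma}\label{lemma:local}
For every $y_0\in\bR$,
$$
\int_{-\infty}^0\int_{y_0-4}^{y_0+4}q(s,y)\,dy\,ds\le160\pi .
$$
\end{lemma}
\begin{proof}
We may take $y_0=0$. For $s<8$ let
$$
\varphi(\zeta)=\frac{e^{-3s/4}}{|8-\zeta|^2},\qquad
\Phi(s)=\int_\bR\varphi(s+iy)\,dy=\frac{\pi e^{-3s/4}}{8-s}.
$$
Since $\log\varphi$ is harmonic, we have for $s\le0$
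$$
\Delta\varphi=\left|\frac34-\frac2{8-\zeta}\right|^2\varphi\ge\frac\varphi4 .
$$
Moreover $\varphi$ decreases in $s$ for $s\le0$. So $\varphi\ge1/80$, and $\Delta\varphi\ge1/320$, on the half-strip $s\le0$, $|y|\le4$.

Apply Lemma \ref{lemma:green} to the periodization $\psi(\zeta)=\sum_{j\in\mathbb Z}\varphi(\zeta+2\pi\rho ij)$. As $\Delta P\ge0$, it gives $\int_\cC w\,\Delta\psi\ge-\Phi(-c)$. Unfolding the periodization, we obtain
$$
\int_{s<0}q\,\Delta\varphi\le\int_{-\infty}^0b\,\Phi''\,ds+\Phi(-c)
=\int_{-\infty}^0e^s\Phi\,ds+(1-c)\Phi'(0),
$$
where the integral on the left is over the half-plane, and the equality is two integrations by parts. Here $\Phi'(0)<0$ and $\int_{-\infty}^0e^s\Phi\,ds\le\pi/2$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:discrepancy}}
Let $[y_1,y_2]$ be an interval. Let $T$ be the $C^1$ function that equals $1$ on $[y_1,y_2]$, vanishes outside $[y_1-16,y_2+16]$, and has
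$$
T''=-\tfrac1{64}\ \text{ on }(y_1-8,y_1)\cup(y_2,y_2+8),
$$
and $T''=\tfrac1{64}$ on the two remaining intervals of length $8$. Then $\int T\,dy=y_2-y_1+16$. Apply Lemma \ref{lemma:green} to the periodization of $T$; a mollification shows that this is allowed. The term with $b$ drops out because $\int T''\,dy=0$. By Lemma \ref{lemma:local},
\begin{equation}\label{eq:mass}
\Delta P(\{y_1\le y\le y_2\})\le\int_\bR T\,dy-\int_{s<0}q\,T''\le y_2-y_1+16+5\pi .
\end{equation}

The measure $\Delta P_k/2\pi\rho$ gives mass $1/n_k$ to each non-zero root of $s_{n_k}$. Its total mass is at most $1$, and its weak limit has mass $1$, so no mass escapes to the ends of $\cC$. Hence the angular projections converge weakly on the circle. If $I_k$ are any arcs, we may pass to a subsequence on which they converge, and \eqref{eq:mass} gives
$$
\limsup_{k\to\infty}\left(\frac{N_{n_k}(I_k)}{n_k}-\frac{|I_k|}{2\pi}\right)\le\frac{16+5\pi}{2\pi\rho}.
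$$
The corresponding lower bound follows by taking complementary arcs. This proves \eqref{eq:goal}. \qed

\section{Narrow sectors}

We now prove Theorem \ref{th:narrow}. The limit potential of a single section is the maximum of two functions, and its Laplacian is hard to bound from below in a given narrow sector. We therefore average over all sections that live on the same scale.

\subsection{The limit potentials}
Choose any $R_k\to\infty$ and put $L_k=\log M(R_k)$. By the hypothesis and Jensen's formula, we may assume that
$$
L_k^{-1}\log|f(R_ke^{\zeta/\rho})|\to U\quad\text{in }L^1_{loc}(\cC),\qquad U\le e^s,\qquad\bar U\ge0 .
$$
By \eqref{eq:nu}, $\log\mu(r)\sim\log M(r)$. So the convex functions $L_k^{-1}\log\mu(R_ke^{s/\rho})$ converge to $e^s$, and so do their right derivatives. Thus, for $x\in\bR$, the index $n=n_k(x):=\nu(R_ke^{x/\rho})$ satisfies
\begin{equation}\label{eq:line}
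\frac{n}{\rho L_k}\to e^x,\qquad
\frac1{L_k}\log\bigl|a_n(R_ke^{\zeta/\rho})^n\bigr|\to\ell_x(s):=e^x(1+s-x).
\end{equation}

\begin{lemma}\label{lemma:max}
For all but countably many $x$, the functions $L_k^{-1}\log|s_{n_k(x)-1}(R_ke^{\zeta/\rho})|$ converge in $L^1_{loc}(\cC)$ to a subharmonic function $P_x$, which equals $\max\{U,\ell_x\}$ a.e.\ for $s<x$, and $\ell_x$ for $s>x$.
\end{lemma}
\begin{proof}
Write $n=n_k(x)$. The functions in question are at most $e^s+o(1)$ for $s\le x$, and at most $\ell_x+o(1)$ for $s\ge x$. For $x'<x$, the section $s_{n-1}$ contains the term of index $n_k(x')$ when $k$ is large. By Cauchy's inequality, the maximum over $y$ is then at least $\ell_{x'}(s)+o(1)$. Letting $x'\to x$ and using Lemma \ref{lemma:touch}, we get convergence to $\ell_x$ for $s>x$.

For $s<x$ we use $s_{n-1}=f-t_n$. By \eqref{eq:g}, \eqref{eq:line} and Lemma \ref{lemma:touch}, $L_k^{-1}\log|t_n|\to\ell_x$ in $L^1_{loc}$ in this region. Passing to subsequences that converge a.e., we see that every limit function equals $\max\{U,\ell_x\}$ at almost every point where $U\ne\ell_x$. Now $\ell_x(s)$ is strictly decreasing in $x$ for $x>s$. Hence the sets $\{s<x,\ U=\ell_x\}$ are pairwise disjoint, and only countably many of them have positive measure.
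\end{proof}

Rotate so that $I$ corresponds to $|y|<\beta:=\rho\alpha/2$, and let $\delta=\limsup N_n(I)/n$. For $x$ as in the lemma, \eqref{eq:line} and weak convergence give
$$
\Delta P_x(\{|y|<\beta\})\le2\pi\rho\,\delta e^x .
$$
Apply Lemma \ref{lemma:green} to $P_x$ and the function $P_0$ that equals $e^s$ for $s\le x$ and $\ell_x$ for $s\ge x$. We find that, for every smooth $T(y)$ with $0\le T\le1$ and compact support in $(-\beta,\beta)$,
\begin{equation}\label{eq:Wx}
\int\bigl(T-W_xT''\bigr)\,dy\le2\pi\rho\,\delta,
\end{equation}
where
$$
W_x(y)=e^{-x}\int_{-\infty}^x\bigl(e^s-\max\{U,\ell_x\}\bigr)\,ds .
$$

\subsection{A differential inequality}
Put $v=e^{-s}U$. Then $v\le1$ and $\int(1-v)\,dy\le2\pi\rho$ for every $s$. The function $h(u)=e^u(1-u)$ decreases from $1$ to $-\infty$ on $[0,\infty)$, and $\ell_x(s)=e^sh(x-s)$. Hence
\begin{equation}\label{eq:kernel}
W_x(y)=\int_0^\infty e^{-u}\min\{1-v(x-u,y),\,1-h(u)\}\,du .
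\end{equation}
For $v\le1$ define $d=d(v)\ge0$ by $h(d)=v$, and set
$$
a(v):=\int_0^\infty e^{-u}\min\{1-v,\,1-h(u)\}\,du=\frac{d^2}2 .
$$
Then $0\le a(v)\le1-v$, and for $v<1$ we have $a'=-e^{-d}$ and $a''=-e^{-2d}/d$.

\begin{lemma}\label{lemma:diffineq}
As distributions on $\cC$, for either choice of sign,
$$
(\Delta+2\partial_s\pm2\partial_y)\,a(v)\le1 .
$$
\end{lemma}
\begin{proof}
Subharmonicity of $U$ means that $\Delta v+2v_s+v\ge0$. This is preserved by mollification and by multiplication by $1-\epsilon$. Since $a$ is Lipschitz, we may therefore assume that $v$ is smooth and $v<1$. Using $e^{-d}v=1-d$, we get
\begin{align*}
1-(\Delta+2\partial_s)a(v)&=1+e^{-d}(\Delta v+2v_s)+\frac{e^{-2d}}d|\nabla v|^2\\
&\ge d+\frac{(e^{-d}v_y)^2}{d}\ge2e^{-d}|v_y|=2|\partial_ya(v)| .
\end{align*}
\end{proof}

\subsection{Averaging}
Let $\chi\ge0$ be smooth with compact support and integral $1$, and put $\chi_X(s)=\chi(s/X)/X$. The functions
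$$
A_X(y)=\int\chi_X(s)\,a(v(s,y))\,ds
$$
are bounded in $L^1$ of a period. So they converge weakly to a periodic measure $A$ along some sequence $X\to\infty$. The $L^1$-norms of $\chi_X'$ and $\chi_X''$ tend to $0$, and hence Lemma \ref{lemma:diffineq} gives $1-A''\ge\pm2A'$. It follows that $\omega:=1-A''$ is a positive measure, that $A$ is a Lipschitz function, and that
\begin{equation}\label{eq:omega}
\omega\ge2|A'|\,dy .
\end{equation}

Since $\int|\chi_X(s+u)-\chi_X(s)|\,ds=O(u/X)$, formula \eqref{eq:kernel} shows that $\int\chi_X(x)W_x\,dx-A_X$ tends to $0$ in $L^1$ of a period. Averaging \eqref{eq:Wx} over $x$, we obtain
$$
\omega\bigl((-\beta,\beta)\bigr)\le2\pi\rho\,\delta .
$$

Finally let $k(y)=e^{2(|y|-\beta)}$. Then $1-k$ vanishes at $\pm\beta$, and $|k'|=2k$. With all integrals over $(-\beta,\beta)$, an integration by parts and \eqref{eq:omega} give
$$
\int(1-k)\,d\omega=\int(1-k)\,dy-\int k'A'\,dy\ge\int(1-k)\,dy-\int k\,d\omega .
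$$
Therefore
$$
2\pi\rho\,\delta\ge\int(1-k)\,dy=2\beta-1+e^{-2\beta},
$$
which is Theorem \ref{th:narrow}. \qed

\section{Some further problems}

\subsection{Remainders of functions of infinite lower order}
Theorem \ref{th:tails} says nothing when $\lambda=\infty$. It would be interesting to describe the smallest regions around a ray that can contain the zeroes of all remainders of such a function, in terms of its growth.

\subsection{Exact constants for sections}
The best constant in Theorem \ref{th:discrepancy} lies between $1/(e\pi)$ and $6$, and we have not determined it. Theorem \ref{th:narrow} is sharp only asymptotically. We expect that for small $\rho\alpha$ the exact minimum, among functions of regular growth, is given by Szeg\H o's curve as in Example \ref{ex:szego}. Our proof uses the regularity of $M(r)$ in an essential way, in \eqref{eq:line}, and we make no claim about narrow sectors for functions of irregular growth.

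\end{document}
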